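\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathrm{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\op}{o_{\mathrm{P}}}
\newcommand{\Op}{O_{\mathrm{P}}}
\newcommand{\dl}{\mathtt{l}}
\newcommand{\LDPC}{\mathrm{LDPC}}
\newcommand{\wt}{\widetilde}
\newcommand{\Nor}{\mathcal{N}}

\title{Finite-Length Scaling for LDPC Ensembles\\ without Covariance Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the scaling law of Amraoui, Montanari, Richardson and
Urbanke for low-density parity-check codes on the binary erasure channel. It covers
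block and bit erasures, for irregular standard and Poisson ensembles. A bijection shows
that the threshold of a random instance, after the addition of an independent noise
term, is to leading order a sum of independent random variables. The classical central
limit theorem then gives the law, with its variance parameter in closed form.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Density evolution locates the erasure probability $\eps^*$ at which iterative decoding
of a long low-density parity-check (LDPC) code stops working \cite{LMSSS}. At a finite
blocklength $n$ this transition is spread over a window, the waterfall region.
Amraoui, Montanari, Richardson and Urbanke \cite{AMRU} determined its shape. If all
variable nodes have degree at least three, their main result says that the average block
erasure probability satisfies
\begin{equation}
\label{equ:intro}
\prob_{\mathrm B}(n,\eps)=Q\left(\frac{\sqrt n\,(\eps^*-\eps)}{\alpha}\right)+o(1),
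\qquad Q(z):=\frac1{\sqrt{2\pi}}\int_z^\infty e^{-s^2/2}\,ds,
\end{equation}
for every ensemble with a single critical point. In general the same law holds for
failures of linear size, and it has a counterpart for bit erasures.

The original argument treats the degree profile of the residual graph as a Markov
chain. It computes the transition rates and proves a Gaussian approximation, whose
covariance solves a system of differential equations called \emph{covariance
evolution}. A separate argument is needed near the critical point, where the chain
touches the boundary of its state space.

In this paper we prove the same theorem without analyzing a Markov chain, a martingale
or a differential equation. We throw one random point per edge into the unit square,
independently of the code, and hand these points to the edges as the decoder deletes
them. An edge deleted from the variable side gets the highest unused point. An edge
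deleted from the check side gets the rightmost one. A counting argument shows that the
coordinates obtained in this way are \emph{exactly} independent and uniform as labels
of the sockets. Let $T$ be the erasure probability at which the given instance begins
to fail. Solving the fixed point equations to first order gives
\begin{equation}
\label{equ:idea}
T-(\text{a count of points})\approx
(\text{a sum over variable nodes})+(\text{a sum over check nodes}),
\end{equation}
with suitable centering and scaling. The two terms on the left are independent, and so
are all the summands on the right. Dividing characteristic functions shows that $T$ is
asymptotically Gaussian, and $\alpha^2$ appears as a difference of elementary variances.

The only limit theorems we quote are the central limit theorem for i.i.d.\ variables
and L\'evy's continuity theorem. We also need a standard continuity estimate for
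empirical distribution functions, whose proof is included.

\subsection{Connected Work and Outline}

Dembo and Montanari \cite{DM} proved the scaling law for left-regular Poisson
ensembles by strong approximation of the decoding chain. They also obtained the shift
of order $n^{-2/3}$ conjectured in \cite{AMRU}. Neither this refinement nor the
separate result of \cite{AMRU} on cycle codes is treated here. Janson and Luczak
\cite{JL08} found the Gaussian window for the $k$-core of a random graph through a
functional martingale limit theorem. Both papers also state their results in terms of
a random threshold, as we do. More recently, Wu \cite{Wu} derived a joint Gaussian
limit in the critical window of hypergraph peeling, again by following the peeling
trajectory. The short proof by Anastos, Erde, Kang and Pfenninger \cite{AEKP} of
asymptotic normality of the $k$-core applies above the threshold and not in the window.

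For standard ensembles the closed form of $\alpha$ is due to Amraoui, Montanari and
Urbanke \cite{AMU}. Their derivation used an unproved assumption, which Nozaki, Kasai
and Sakaniwa \cite{NKS} removed by solving covariance evolution explicitly.

Several of our ingredients are borrowed. Independent socket labels swept by a moving
line are the basis of Kim's cut-off line algorithm \cite{Kim} and of the law of large
numbers for cores by Janson and Luczak \cite{JL07}; our count $B$ is their number of
heavy balls. Revealing a bit whenever decoding halts recalls the Maxwell decoder
\cite{MMU}. Division of characteristic functions and dyadic chaining are classical.
What we have not found in earlier work is the pairing of left and right labels into a
planar point set that is independent of the graph, and the use of this independence in
(\ref{equ:idea}).

Section~\ref{sec:review} fixes the notation and Section~\ref{sec:main} states the
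theorem. The labels are constructed in Section~\ref{sec:labels}.
Section~\ref{sec:variance} completes the proof and evaluates $\alpha$. Two routine
estimates are proved in the appendices.

\section{Review}
\label{sec:review}

We write $\bar a:=1-a$, and $\Rightarrow$ denotes convergence in distribution. A
random quantity is $\op(a_n)$ if its ratio to $a_n$ tends to zero in probability, and
$\Op(a_n)$ if this ratio is bounded in probability.

\subsection{Ensembles and Channel Models}

There are $n$ variable nodes, of bounded degrees at least two, and $n\bar r$ check
nodes, where $r\in[0,1)$ is the design rate. Let $L(x)=\sum_dL_dx^d$, with $L_d$ the
fraction of variable nodes of degree $d$. The degree distributions from the edge
perspective are $\lambda(x)=\sum_d\lambda_dx^{d-1}=L'(x)/L'(1)$ and
$\rho(x)=\sum_d\rho_dx^{d-1}$. The variable nodes own $m=nL'(1)$ numbered \emph{left
sockets} and the check nodes own $m$ numbered \emph{right sockets}. The edges are given
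by a uniformly random matching $\pi$ between the two sets.\footnote{We take all
prescribed node counts to be integers. Rounding them would change the means and
variances below by $O(1)$, which has no effect.}

In the \emph{standard} ensemble $\LDPC(n,\lambda,\rho)$ the check degrees are
prescribed and $\rho$ is a polynomial. In the \emph{Poisson} ensemble
$\LDPC(n,\lambda,r)$ each right socket is assigned to an independent uniform check
node, and we put $\rho(x)=e^{\mu(x-1)}$ with $\mu:=m/(n\bar r)$.

To realize all channels BEC$(\eps)$ at once, give each variable node $v$ an
independent uniform \emph{mark} $e_v\in(0,1)$, and erase $v$ if $e_v<\eps$. Erasing
the $n\eps$ nodes with the smallest marks gives the channel BEC$(n,n\eps)$, which has a
fixed number of erasures.

\subsection{Decoding}

The decoder deletes the edges of known variable nodes. If a check node has exactly one
remaining edge, the variable node at the other end becomes known. A \emph{stopping
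set} is a set of variable nodes to which no check node is joined by exactly one edge.
When the decoder halts, the unknown nodes form a stopping set. Conversely, no member of
an erased stopping set can be the first one in that set to become known. Hence,
whatever the order of the steps, the nodes left unknown form the largest stopping set
contained in $\{v:e_v<\eps\}$. We call it $S(\eps)$. It is nondecreasing in $\eps$.

\subsection{Density Evolution}

Put $\psi(y):=1-\rho(1-y)$. The threshold $\eps^*$ is the supremum of those
$\eps\in[0,1]$ for which $\psi(\eps\lambda(x))<x$ on $(0,1]$. As in \cite{AMRU}, we
consider \emph{unconditionally stable} ensembles with a \emph{single critical point}.
What we use of this hypothesis is that
\begin{equation}
\label{equ:hyp}
\psi(\eps^*\lambda(x))\le x\quad\text{for }x\in(0,1],
\quad\text{with equality at exactly one point }x^*.
\end{equation}
Then $\lambda$ and $\psi$ are strictly increasing and $0<\eps^*<1$.\footnote{By
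(\ref{equ:hyp}), the regions $\{y<\eps^*\lambda(x)\}$ and $\{x<\psi(y)\}$ of the unit
square are disjoint and miss a set of positive area. Hence
$\eps^*\int_0^1\lambda<\int_0^1\rho\le\bar r\int_0^1\lambda$.} Define
\[
y^*:=\eps^*\lambda(x^*),\qquad \nu^*:=\eps^*L(x^*),\qquad
\kappa:=\eps^*\lambda'(x^*),\qquad \theta^*:=(\eps^*,x^*,y^*).
\]
Here $\nu^*$ is the fractional size of the residual graph at the critical point. Both
$y^*$ and $x^*=\psi(y^*)$ lie in $(0,1)$, so the two sides of (\ref{equ:hyp}) are
tangent at $x^*$. This means that $\kappa\,\rho'(1-y^*)=1$.

We will use (\ref{equ:hyp}) in the following form. Let $y$ range over $(0,1]$, or over
$(0,2]$ in the Poisson case. Then
\begin{equation}
\label{equ:h}
h(y):=\frac{y}{\lambda(\psi(y))}\ge\eps^*,
\qquad\text{with equality if and only if }y=y^*.
\end{equation}
Indeed, if $h(y)\le\eps^*$ and $x:=\psi(y)$, then
$x=\psi(y)\le\psi(\eps^*\lambda(x))\le x$. This forces $x=x^*$ and $y=y^*$.

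\section{Main Results and Discussion}
\label{sec:main}

The following is the basic scaling law of \cite[Section 3]{AMRU}, with the constant
made explicit. We abbreviate $\hat\lambda(s):=\lambda(s)+s\lambda'(s)$ and
$\hat\rho(s):=\rho(s)+s\rho'(s)$.

\begin{theorem}[Scaling of Unconditionally Stable Ensembles]
\label{thm:main}
Take a standard or Poisson ensemble which satisfies (\ref{equ:hyp}). Fix
$z\in\mathbb R$ and $\gamma\in(0,1)$, and transmit over BEC$(\eps)$ with
$\eps=\eps^*-z/\sqrt n$. Then, as $n\to\infty$,
\begin{align*}
\prob_{\mathrm B,\gamma}&:=\prob\{|S(\eps)|\ge\gamma\nu^*n\}=Q(z/\alpha)\,(1+o(1)),\\
\prob_{\mathrm b}&:=\E|S(\eps)|/n=\nu^*Q(z/\alpha)\,(1+o(1)).
\end{align*}
The constant $\alpha$ is positive. With $x=x^*$ and $y=y^*$ it is given by
\begin{equation}
\label{equ:alpha}
L'(1)\lambda(x)^2\alpha^2=
\begin{cases}
y^2-(\eps^*)^2\hat\lambda(x^2)+\kappa(1-2\bar xy)
 +\kappa^2\bigl(\bar x^2-\hat\rho(\bar y^2)\bigr),&\text{standard},\\[2pt]
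\kappa x-(\eps^*)^2\hat\lambda(x^2),&\text{Poisson}.
\end{cases}
\end{equation}
\end{theorem}

We deduce the theorem from a statement about one random variable. Call a stopping set
\emph{large} if it has at least $mx^*y^*/2$ edges, and let
\[
T:=\inf\{\eps\in[0,1]:S(\eps)\text{ is large}\},
\]
with $T:=1$ if there is no such $\eps$. Note that $T$ is a function of the graph and
the marks.

\begin{proposition}[Threshold of a Random Instance]
\label{prop:T}
Assume (\ref{equ:hyp}).
\begin{enumerate}
\item[I.] If $\eps_n\to\eps^*$ in probability, then
$|S(\eps_n)|/n=\nu^*\mathbf 1\{S(\eps_n)\text{ is large}\}+\op(1)$.
\item[II.] $\sqrt n\,(T-\eps^*)\Rightarrow\Nor(0,\alpha^2)$, where $\alpha^2$ is given
by (\ref{equ:alpha}) and $\alpha^2\ge\eps^*(1-\eps^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $S(\eps)$ is large if $T<\eps$ and is not large if $T>\eps$. By part II, it is
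therefore large with probability tending to $Q(z/\alpha)>0$. Both claims now follow
from part I, since $0<\gamma<1$ and $|S(\eps)|/n\le1$.
\end{proof}

The proposition is proved in the next two sections. The proof needs no assumption on
the order of the tangency at $x^*$. If all variable degrees are at least three, small
stopping sets are unlikely to exist (Appendix~\ref{app:small}), and the theorem gives
(\ref{equ:intro}) for the ordinary block erasure probability.

\section{Labeling of the Decoding Process}
\label{sec:labels}

\subsection{The Construction}

One run of the decoder can serve all values of $\eps$. Start with every variable node
unknown. As long as edges remain, perform the first of the following steps that applies.
\begin{enumerate}
\item[(V)] If a known variable node has a remaining edge, take the first such left
socket and delete its edge.
\item[(C)] If a check node has exactly one remaining edge, take the first such right
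socket, delete its edge, and declare the variable node of this edge known.
\item[(R)] Reveal the unknown variable node with the largest mark, i.e., declare it
known.
\end{enumerate}
We say that the decoder is \emph{stuck} when neither (V) nor (C) applies.

Next draw a set $\Pi$ of $m$ points in the plane, \emph{independently of the graph and
the marks}. For a standard ensemble the points are independent and uniform in
$(0,1)^2$, and we set $y_{\rm in}:=1$. For a Poisson ensemble they are the $m$ lowest
points of a Poisson process of intensity $m$ on $(0,1)\times(0,\infty)$. The other
points of this process are called \emph{spare}, and $y_{\rm in}$ is the height of the
lowest spare point. Since $y_{\rm in}\to1$ in probability, we may assume in asymptotic
statements that $y^*<y_{\rm in}<2$. Ties have probability zero and are ignored.

While the decoder runs, a point $\theta=(t,x,y)$ moves continuously, starting from
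$(1,1,y_{\rm in})$.
\begin{itemize}
\item In a step (V), lower $y$ to the ordinate of the highest unused point of $\Pi$.
Give this point to the deleted edge.
\item In a step (C), lower $x$ to the abscissa of the rightmost unused point of $\Pi$.
Give this point to the deleted edge.
\item In a step (R), lower $t$ to the mark of the revealed node.
\end{itemize}
Each step takes effect at the end of its move. After the last edge is deleted, lower
first $t$ and then $y$ to zero. We call the trajectory of $\theta$ the \emph{path}.

The coordinate $t$ moves only while the decoder is stuck, so every $t\in(0,1]$ occurs
at a stuck point of the path. At such a point the unknown nodes form a stopping set with
marks below $t$, and no node with a mark below $t$ has been revealed. Hence the set of
unknown nodes is $S(t)$.

If an edge receives the point $(u,w)$, we give the \emph{label} $u$ to its left socket
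and the label $w$ to its right socket. In the Poisson case we also give the ordinate of
each spare point, as an extra label, to an independent uniform check node.

\begin{lemma}[Independence of the Labels]
\label{lem:indep}
The marks and the left labels are i.i.d.\ uniform on $(0,1)$, and the labels at the
check nodes are independent of them. For a standard ensemble the latter are also
i.i.d.\ uniform. For a Poisson ensemble they form independent Poisson processes of rate
$\mu$, one for each check node.
\end{lemma}

\begin{proof}
Describe $\Pi$ by its sorted list of abscissas, its sorted list of ordinates, and the
permutation $\sigma$ which pairs them. These three objects are independent and $\sigma$
is uniform. Condition on everything except the matching $\pi$ and the permutation
$\sigma$. The construction maps $(\pi,\sigma)$ to a pair of arrangements: one of the
abscissas on the left sockets, and one of the ordinates on the right sockets. There are
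$(m!)^2$ pairs of either kind.

This map is injective, because the run can be replayed from the labels. The type of the
next step, and the socket or node that it selects, are determined by the marks and the
previous steps. In a step (V), the selected socket must be matched to the remaining
right socket with the largest label. In a step (C), it must be matched to the remaining
left socket with the largest label. This recovers $\pi$, and then $\sigma$.

The map is therefore a bijection. So the two arrangements are uniform, independent of
each other, and independent of everything on which we conditioned. A sorted i.i.d.\
sample arranged uniformly at random is an i.i.d.\ sample. In the Poisson case the
ordinates form a Poisson process of rate $m$. They are distributed to independent
uniform check nodes, and this splits the process as claimed.
\end{proof}

The labels are \emph{not} independent of $\pi$, and we will not need them to be.

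\subsection{Counting Functions}

Let $U(t,x)$ be the number of variable nodes whose mark is below $t$ and whose labels
are all below $x$, and let $A(t,x)$ be the sum of their degrees. Let $B(y)$ be the
number of labels below $y$ at those check nodes which have at least two such labels.
Let $N(x,y)$ be the number of points, spare or not, in $(0,x)\times(0,y)$. These
functions are defined for all $t,x,y\in[0,1]$, and for $y\in[0,2]$ in the Poisson case.
We regard them as functions of $\theta$. By Lemma~\ref{lem:indep} and the definition
of $\Pi$, for fixed $\theta$,
\begin{equation}
\label{equ:means}
\E U=n\,tL(x),\qquad \E A=m\,tx\lambda(x),\qquad \E B=m\,y\psi(y),\qquad \E N=m\,xy.
\end{equation}

\begin{lemma}[Exact Fixed Point Equations]
\label{lem:exact}
At every point of the path, $A\le N$ and $B\le N$. At a stuck point, $A=B=N$ is the
number of edges of $S(t)$, and $U=|S(t)|$.
\end{lemma}

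\begin{proof}
The unused points of $\Pi$ are exactly the points in $(0,x)\times(0,y)$. So $N$ is the
number of remaining edges.

An unknown variable node has its mark below $t$. It still has all its edges, so its
labels are below $x$. A known node was either revealed, and then its mark is at least
$t$, or found in a step (C), and then one of its labels is at least $x$. So $U$ counts
the unknown nodes and $A$ counts their edges.

At a check node, a remaining edge has its label below $y$, and an edge deleted in a
step (V) has label at least $y$. Only the last edge of the node can be deleted in a
step (C). So $B$ counts the remaining edges at check nodes of residual degree at least
two. All the claims follow.
\end{proof}

Each of the four counts is a sum of independent monotone terms, like an empirical
distribution function. The following standard property of such sums is proved in
Appendix~\ref{app:fluct}. We write $\wt X$ for a count $X$ minus the corresponding
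function in (\ref{equ:means}).

\begin{lemma}[Fluctuations of the Counts]
\label{lem:fluct}
Let $X$ be one of $U,A,B,N$. Then $\sup_\theta|\wt X(\theta)|=\Op(\sqrt n)$. If
$\theta_n$ are any random points which converge in probability to a fixed $\theta$,
then $\wt X(\theta_n)=\wt X(\theta)+\op(\sqrt n)$.
\end{lemma}

\section{Computation of the Variance Parameter}
\label{sec:variance}

\subsection{The General Approach}

We first locate the stuck points.

\begin{lemma}[Location of Stuck Points]
\label{lem:stuck}
Let $\theta=(t,x,y)$ be a random stuck point with $t\le\eps^*+\op(1)$, and let $I$ be
the indicator that $S(t)$ is large. Then $I\,|\theta-\theta^*|=\op(1)$ and
$|S(t)|/n=\nu^*I+\op(1)$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:exact} and~\ref{lem:fluct}, the relations
\[
tx\lambda(x)=xy=y\psi(y),\qquad t\le\eps^*
\]
hold up to $\op(1)$. An exact solution with $xy>0$ has $x=\psi(y)$ and $t=h(y)$, so it
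equals $\theta^*$ by (\ref{equ:h}). By compactness, the distance from $\theta$ to
$\{xy=0\}\cup\{\theta^*\}$ is $\op(1)$. When $\theta$ is close to the first set,
$|S(t)|\le N=\op(n)$ and $S(t)$ is not large. When it is close to $\theta^*$, we have
$N/m=x^*y^*+\op(1)$, so $S(t)$ is large, and $U/n=\nu^*+\op(1)$.
\end{proof}

This proves Proposition~\ref{prop:T}.I. The next lemma is the precise form of
(\ref{equ:idea}).

\begin{lemma}[Linearization of the Threshold]
\label{lem:lin}
Let $c:=1/x^*+\kappa/y^*$. With all counts evaluated at the fixed point $\theta^*$,
\begin{equation}
\label{equ:lin}
m\lambda(x^*)(T-\eps^*)-c\,\wt N
=-\frac{1}{x^*}\wt A-\frac{\kappa}{y^*}\wt B+\op(\sqrt n).
\end{equation}
\end{lemma}

\begin{proof}
We trap $T$ between two points of the path. Events whose probability tends to zero are
disregarded.

Let $\theta_0=(t_0,x_0,y^*)$ be the first point of the path with $y=y^*$. There the
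inequality $B\le N$ gives $x_0\ge x^*-\op(1)$, and then $A\le N$ gives
\begin{equation}
\label{equ:t0}
t_0\lambda(x_0)\le\eps^*\lambda(x^*)+\op(1).
\end{equation}
In particular $t_0\le\eps^*+\op(1)$. A stuck point with $t>t_0$ precedes $\theta_0$,
so there $S(t)$ has $B(y)\ge B(y^*)=mx^*y^*+\op(n)$ edges and is large. Hence
$T\le t_0$.

Let $\theta_1=(t_1,x_1,y_1)$ be the stuck point with $t_1=T+1/n$. Since $S(t_1)$ is
large, Lemma~\ref{lem:stuck} shows that $\theta_1\to\theta^*$ in probability. Thus
$t_0\ge T=\eps^*+\op(1)$, and (\ref{equ:t0}) shows that $\theta_0\to\theta^*$ in
probability as well.

Now put $\xi:=(\wt N-\wt A)/(mx)$ and $\eta:=(\wt N-\wt B)/(my)$. The inequalities of
Lemma~\ref{lem:exact} read $t\lambda(x)\le y+\xi$ and $x\ge\psi(y)-\eta$. Therefore
\begin{equation}
\label{equ:solve}
t\le\frac{y+\xi}{\lambda(\psi(y)-\eta)}
\end{equation}
holds at $\theta_0$, and it holds with equality at the stuck point $\theta_1$. By
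Lemma~\ref{lem:fluct}, at both points $\xi$ and $\eta$ are within $\op(n^{-1/2})$ of
their values $\xi^*,\eta^*$ at $\theta^*$, and these are $\Op(n^{-1/2})$. Expand the
right side of (\ref{equ:solve}) in $\xi$ and $\eta$, keeping $y$ fixed. At both points
the result is
\[
h(y)+Z+\op(n^{-1/2}),\qquad Z:=\frac{\xi^*+\kappa\eta^*}{\lambda(x^*)}.
\]
Since $h(y_1)\ge\eps^*=h(y^*)$, we obtain
\[
\eps^*+Z-\op(n^{-1/2})\le t_1-\frac1n=T\le t_0\le\eps^*+Z+\op(n^{-1/2}).
\]
Multiplying by $m\lambda(x^*)$ gives (\ref{equ:lin}).
\end{proof}

To remove the term $c\wt N$ we use a classical observation. Variances are allowed to
be zero.

\begin{lemma}[Removal of Independent Noise]
\label{lem:divide}
Suppose that $X_n$ and $Y_n$ are independent, $Y_n\Rightarrow\Nor(0,a)$ and
$X_n-Y_n\Rightarrow\Nor(0,b)$. Then $b\ge a$ and $X_n\Rightarrow\Nor(0,b-a)$.
\end{lemma}

\begin{proof}
For each real $s$ we have
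$\E e^{isX_n}=\E e^{is(X_n-Y_n)}/\E e^{-isY_n}\to e^{-(b-a)s^2/2}$. This limit is at
most one, so $b\ge a$, and L\'evy's continuity theorem applies.
\end{proof}

Let $mv_A$, $mv_B$ and $mv_N$ be the variances of $A$, $B$ and $N$ at $\theta^*$. The
count $N$ is binomial or Poisson. By Lemma~\ref{lem:indep}, $A$ and $B$ are independent,
and each is a sum of independent terms with finitely many different distributions. The
central limit theorem thus applies to $\wt N/\sqrt m$, and to the right side of
(\ref{equ:lin}) divided by $\sqrt m$. Moreover $N(x^*,y^*)$ is a function of the point
set alone, so it is \emph{independent of $T$}. Lemma~\ref{lem:divide} yields
$\sqrt n\,(T-\eps^*)\Rightarrow\Nor(0,\alpha^2)$ with
\begin{equation}
\label{equ:threevar}
L'(1)\lambda(x^*)^2\alpha^2=\frac{v_A}{(x^*)^2}+\frac{\kappa^2v_B}{(y^*)^2}-c^2v_N .
\end{equation}

The same device shows that $\alpha>0$. Let $K$ be the number of marks which are at
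most $T$. It depends only on the graph and the relative order of the marks. It is
therefore independent of the binomial variable $U(\eps^*,1)$, which depends only on
their sorted values. Since $|K-U(T,1)|\le1$, Lemma~\ref{lem:fluct} gives
\[
(K-n\eps^*)-\wt U(\eps^*,1)=n(T-\eps^*)+\op(\sqrt n).
\]
By Lemma~\ref{lem:divide},
\begin{equation}
\label{equ:fixed}
\alpha_0^2:=\alpha^2-\eps^*(1-\eps^*)\ge0
\qquad\text{and}\qquad (K-n\eps^*)/\sqrt n\Rightarrow\Nor(0,\alpha_0^2).
\end{equation}
As a by-product, note that for $\eps<1$ the channel BEC$(n,n\eps)$ leaves a large
stopping set exactly when $n\eps\ge K$. So whenever $\alpha_0>0$, the scaling law holds
for this channel with $\alpha_0$ in place of $\alpha$. This is the conversion rule
between the two channel models given in \cite{AMRU}.

\subsection{Application to Standard and Poisson Ensembles}

It remains to evaluate (\ref{equ:threevar}). In this subsection we drop the stars.

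A variable node of degree $d$ contributes $d$ to $A$ with probability $\eps x^d$, and
zero otherwise. Since $\eps\hat\lambda(x)=y+\kappa x$,
\[
v_A=\sum_d d\lambda_d\,\eps x^d(1-\eps x^d)=x(y+\kappa x)-\eps^2x^2\hat\lambda(x^2).
\]
A check node with $k$ labels below $y$ contributes $b=k\mathbf 1\{k\ge2\}$ to $B$, and
$b^2=b+k(k-1)$. For both ensembles, summing over the check nodes gives
$\frac1m\sum\E b^2=xy+y^2\rho'(1)$.

In a standard ensemble a check node of degree $d$ has $\E b=dy(1-\bar y^{d-1})$. Hence
$\frac1m\sum(\E b)^2=y^2\bigl(\hat\rho(1)-2\hat\rho(\bar y)+\hat\rho(\bar y^2)\bigr)$.
Using $\hat\rho(\bar y)=\bar x+\bar y/\kappa$ we get
\[
v_B=xy+y^2\bigl(2\bar x-1+2\bar y/\kappa-\hat\rho(\bar y^2)\bigr),
\qquad v_N=xy-(xy)^2 .
\]
In a Poisson ensemble each of the $m/\mu$ check nodes has $\E b=\mu xy$. Using
$\rho'(1)=\mu$ and $\kappa\mu\bar x=1$ we get
\[
v_B=xy+\mu y^2(1-x^2)=xy+y^2(1+x)/\kappa,\qquad v_N=xy .
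\]
Insert these values in (\ref{equ:threevar}), and note that
$c^2xy=y/x+2\kappa+\kappa^2x/y$ and $cxy=y+\kappa x$. The result is
(\ref{equ:alpha}). This completes the proof of Proposition~\ref{prop:T}, and hence of
Theorem~\ref{thm:main}. \hfill$\Box$

\begin{example}[Regular Ensembles]
Let $\lambda(x)=x^{\dl-1}$ with $\dl\ge3$, so that $\kappa x=(\dl-1)y$. For a Poisson
ensemble, (\ref{equ:alpha}) becomes
\[
\alpha^2=\eps^2\left(\frac{\dl-1}{\dl\,y}-1\right).
\]
At rate zero this gives $\alpha_0\approx0.49787$ for $\dl=3$ and
$\alpha_0\approx0.40932$ for $\dl=4$. Both values agree with those obtained in
\cite{AMRU} from covariance evolution. For a regular standard ensemble we recover the
formula
\[
\alpha^2=\eps^2\,\frac{\dl-1}{\dl}\left(\frac1y-\frac1x\right)
\]
of \cite{NKS}. The $(3,6)$ ensemble has $\eps\approx0.42944$, $x\approx0.77895$ and
$y\approx0.26057$, so that $\alpha\approx0.5604$.\footnote{This corresponds to
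$\alpha_0\approx0.2626$. The 2004 preprint of \cite{AMRU} tabulates $0.249869$ for
this ensemble. Our value is the one given by the closed form of \cite{AMU,NKS}.}
\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:fluct}}
\label{app:fluct}

This is Kolmogorov's chaining argument. The letter $C$ denotes constants which depend
only on the ensemble. Each count $X$ has at most two arguments. After rescaling we may
take $\theta\in[0,1]^2$, with the maximum norm.

The count is a sum of $O(n)$ independent integer-valued functions $f$, each
nondecreasing in both coordinates and zero at the origin. There is one for each node,
or for each point in the case of $N$. (For a Poisson ensemble, view the planar process
as a superposition of $m$ independent processes of intensity one.) Let
$|\theta-\theta'|\le\delta\le1$. Then $|f(\theta)-f(\theta')|$ is at most $C$ times the
number of marks, labels or point coordinates belonging to $f$ which fall between the
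corresponding coordinates of $\theta$ and $\theta'$. This number is a sum of at most two
binomial or Poisson variables of mean $O(\delta)$. Hence
$\E|f(\theta)-f(\theta')|^j\le C\delta$ for $1\le j\le6$. Expanding the sixth power of
the centered sum gives, for $\delta\ge1/n$,
\[
\E\bigl(\wt X(\theta)-\wt X(\theta')\bigr)^6
\le C\bigl(n\delta+(n\delta)^2+(n\delta)^3\bigr)\le C(n\delta)^3 .
\]

For $0\le k\le J:=\lfloor\log_2n\rfloor$, let $M_k$ be the largest value of
$|\wt X(\theta)-\wt X(\theta')|$ over pairs of points at distance $2^{-k}$ in the grid
of mesh $2^{-k}$. There are at most $C4^k$ such pairs. So
$\E M_k^6\le Cn^32^{-k}$, and $\E M_k\le C\sqrt n\,2^{-k/6}$.

Let $\theta^{(k)}$ be $\theta$ rounded down to this grid. Then
$|\wt X(\theta^{(k)})-\wt X(\theta^{(k-1)})|\le M_k$. Since $X$ is monotone and its
mean is $Cn$-Lipschitz, comparison with the two extreme corners of a cell gives
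$|\wt X(\theta)-\wt X(\theta^{(J)})|\le M_J+C$. Finally, two points at distance at most
$2^{-k}$ are rounded at level $k$ to points at distance at most $2^{-k}$. Therefore
\[
\E\sup_{|\theta-\theta'|\le2^{-k}}|\wt X(\theta)-\wt X(\theta')|
\le4\sum_{j=k}^J\E M_j+C\le C\sqrt n\,2^{-k/6}+C .
\]
Both claims follow from Markov's inequality. For the first take $k=0$ and $\theta'=0$.
For the second let $n\to\infty$ and then $k\to\infty$. \hfill$\Box$

\section{Small Stopping Sets}
\label{app:small}

The following familiar union bound is needed only to pass from Theorem~\ref{thm:main}
to (\ref{equ:intro}). Suppose that all variable degrees are at least three, and let
$\delta>0$ be small. A set of $s\le\delta n$ variable nodes has $k$ edges, where
$3s\le k\le Cs$. If it is a stopping set, all these edges end in some set of
$\lfloor k/2\rfloor$ check nodes. There are at most $(Cn/k)^{k/2}$ such sets, and each
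receives all $k$ edges with probability at most $(Ck/n)^k$. The expected number of
nonempty stopping sets of size at most $\delta n$ is thus at most
\[
\sum_{1\le s\le\delta n}\binom ns\left(\frac{Cs}{n}\right)^{3s/2}
\le\sum_{1\le s\le\delta n}\left(\frac{C's}{n}\right)^{s/2}.
\]
If $C'\delta<1$, this tends to zero by dominated convergence. Choosing $\gamma$ with
$\gamma\nu^*\le\delta$ gives $\prob_{\mathrm B}=\prob_{\mathrm B,\gamma}+o(1)$.

\end{document}
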